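\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{geometry}
\def\multiset#1#2{\ensuremath{\left(\kern-.3em\left(\genfrac{}{}{0pt}{}{#1}{#2}\right)\kern-.3em\right)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\br{\mathbf{r}}
\newcommand\bs{\mathbf{s}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bbN{\mathbb{N}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calF{\mathcal{F}}
\newcommand\calL{\mathcal{L}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\sharpP{\#\mathsf{P}}
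\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\MCar}{MCar}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\vol}{vol}
\def\car#1#2{\ensuremath{\Car_{#1}^{(#2)}}}
\def\mcar#1#2{\ensuremath{\MCar_{#1}^{(#2)}}}

\title{The $k$-caracol flow polytope at arbitrary net flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yip computed the volume of the flow polytope of the $k$-caracol graph when the net flow is constant on the first $k$ vertices and constant on the remaining non-sink vertices. We give a formula for the volume at every nonnegative net flow. On a range that contains the formulas of Yip and of Jang and Kim, both the volume and the number of lattice points factor as a determinant times a product of linear forms. We then determine how far such formulas can extend. The volume is computable in polynomial time if the first part of the net flow is constant, or if the second part changes value a bounded number of times. It is $\sharpP$-complete, even for unary input, when the first part has the form $(1,\ldots,1,0,\ldots,0)$ and the second part is unrestricted.
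\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Benedetti et al.~\cite{BGHHKMY} turned the Lidskii volume formula of Baldoni and Vergne~\cite{BV} into a combinatorial model, and used it to find the volume of the flow polytope of the caracol graph. Yip~\cite{Y} refined their model to treat the $k$-caracol graphs $\car{n+1}{k}$. Throughout, we let
$$a=n-k\geq2,\qquad b=ka-1,\qquad \Cat(a,b)=\frac{(a+b-1)!}{a!\,b!}.$$
We write $\calF(\bx,\by)$ for the flow polytope of $\car{n+1}{k}$ with net flow $\bx\in\bbR_{\geq0}^k$ on the first $k$ vertices and $\by\in\bbR^a_{\geq0}$ on the next $a$ vertices. Yip's main theorem, in its more general form, states that
\begin{equation}\label{eqn.yip}
\vol\calF\big((x,\ldots,x),(y,\ldots,y)\big)=\Cat(a,b)\cdot k^{b-1}x^b(kx+ay)^{a-1}.
\end{equation}
For $k=1$, Jang and Kim~\cite{JK} proved a conjecture from~\cite{BGHHKMY} which allows $y_1$ to differ from the other entries of $\by$. We know of no formula for general $k$ beyond those of~\cite{Y} and the Lidskii formula itself, whose coefficients are unevaluated Kostant partition functions.

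In this paper we treat all nonnegative net flows. Our first result contains both of the formulas above, leaves $\bx$ unrestricted, and also counts lattice points. It involves a Pitman--Stanley polytope $\calQ(\bx)$, whose volume and number of lattice points are explicit $b\times b$ determinants. Let $X=x_1+\cdots+x_k$.\\

\noindent{\bf Theorem~\ref{thm.product}.} If $y_2=\cdots=y_{a-1}=y$, then
$$\vol\calF(\bx,\by)=\Cat(a,b)\cdot\vol\calQ(\bx)\cdot(X+ay_1)\big(X+y_1+(a-1)y\big)^{a-2},$$
and the number of lattice points of $\calF(\bx,\by)$ factors in the same manner.\\

In particular, we obtain the full Ehrhart polynomial of the polytope in Yip's main theorem (Corollary~\ref{cor.ehrhart}). Our second result removes the remaining hypothesis. It uses an explicit $a\times a$ determinant $D_\by$ with entries in $\bbR[u_1,\ldots,u_k]$, and a linear functional $\Lambda_\bx$ which sends each monomial to the volume of a Pitman--Stanley polytope.\\

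\noindent{\bf Theorem~\ref{thm.all}.} For all $\bx\in\bbR_{\geq0}^k$ and $\by\in\bbR_{\geq0}^a$,
$$\vol\calF(\bx,\by)=(a+b-1)!\cdot\Lambda_\bx(D_\by).$$

When $\bx$ is constant, this reduces to a determinant in one variable (Corollary~\ref{cor.constant}). In general $D_\by$ has exponentially many terms, and one would prefer a product or a single determinant of polynomial size. Our third result shows that no formula which can be evaluated in polynomial time exists, unless $\mathsf{FP}=\sharpP$. It also says exactly where the obstruction begins, as measured by runs. A {\em run} of a vector is a maximal block of consecutive equal entries, so~\eqref{eqn.yip} is the case where $\bx$ and $\by$ have one run each.\\

\noindent{\bf Theorem~\ref{thm.dichotomy}.} Fix $\kappa_1,\kappa_2\in\{1,2,\ldots\}\cup\{\infty\}$. Consider the problem of computing $\vol\calF(\bx,\by)$ for nonnegative integer vectors $\bx$ with at most $\kappa_1$ runs and $\by$ with at most $\kappa_2$ runs. If $\kappa_1=1$ or $\kappa_2<\infty$, it can be solved in polynomial time. Otherwise it is $\sharpP$-complete, even for unary input.\\

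The formulas come from averaging over permutations of the vertices $k+1,\ldots,n$. Cyclic arguments already appear in~\cite{JK,Y}, where they are applied to diagrams and labeled Dyck paths. We apply them to the flows themselves, in the spirit of the ballot theorems for exchangeable variables~\cite{T}. The same idea gives a geometric explanation, asked for at the end of~\cite{Y}, of the factor $k$ relating the caracol and multicaracol volumes (Proposition~\ref{prop.dissection}). Related cyclic subdivisions of products of two simplices were found by Ceballos, Padrol and Sarmiento~\cite{CPS} and by von Bell~\cite{vB}.

Computing volumes of general polytopes is $\sharpP$-hard~\cite{DF}, and unary hardness has recently been established for Kostka numbers~\cite{Dich}. We use neither result. In our setting the graph is determined by two integers and the volume is a single polynomial in the net flow, so the whole instance has to be encoded in the point at which that polynomial is evaluated. The technique of recovering a count from its residues modulo many small primes follows Brightwell and Winkler~\cite{BW}.

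This paper is organized as follows. Section~\ref{sec.prelim} describes $\calF(\bx,\by)$ in terms of Pitman--Stanley polytopes and proves the averaging lemma. Section~\ref{sec.product} contains the product formulas and the dissection of the multicaracol polytope. In Section~\ref{sec.all} we prove the formula for all net flows and derive the polynomial-time cases. The hardness result is proved in Section~\ref{sec.hard}.

\section{The $k$-caracol polytope and Pitman--Stanley polytopes}\label{sec.prelim}

We write $\bbN=\bbZ_{\geq0}$ and $\multiset{z}{e}=\binom{z+e-1}{e}$. Capital letters denote partial sums, as in $X_i=x_1+\cdots+x_i$ and $Y_j=y_1+\cdots+y_j$, and we keep $X=X_k$. The symbol $P^{[e]}$ stands for $e$ copies of $P$.

\subsection{Flows on the $k$-caracol graph}

\begin{defn}
The graph $\car{n+1}{k}$ has vertices $1,\ldots,n+1$. Its edges, each taken once, are $(i,i+1)$ for $i\in[n]$, together with $(i,k+j)$ and $(k+j,n+1)$ for $i\in[k]$ and $j\in[a]$. The polytope $\calF(\bx,\by)$ consists of the nonnegative edge weightings for which outflow minus inflow equals $x_i$ at vertex $i\in[k]$ and $y_j$ at vertex $k+j$. With $d=a+b-1$, its {\em normalized volume} $\vol\calF(\bx,\by)$ is $d!$ times its $d$-dimensional volume relative to the integer lattice.
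\end{defn}

By the Lidskii formula~\cite[Theorem 38]{BV}, \cite[Theorem 1.1]{MM}, the normalized volume is a polynomial in $(\bx,\by)$ with nonnegative integer coefficients.

Let $f_{ij}$ be the flow on $(i,k+j)$ and let $z_j$ be the flow on $(k+j,n+1)$. Let $R_i$ be the sum of the first $i$ rows of the matrix $f$, and let $c_j$ be the sum of its $j$-th column. The edge $(i,i+1)$ carries $X_i-R_i$ for $i<k$, and the edge $(k+j,k+j+1)$ carries $C_j+Y_j-Z_j$ for $j<a$. Therefore, if
$$\calQ(\bx)=\{f\in\bbR_{\geq0}^{k\times a}\mid R_i\leq X_i\hbox{ for } i<k,\ R_k=X\},$$
then $\calF(\bx,\by)$ is integrally equivalent to
\begin{equation}\label{eqn.fibres}
\{(f,Z_1,\ldots,Z_{a-1})\mid f\in\calQ(\bx),\ 0\leq Z_1\leq\cdots\leq Z_{a-1},\ Z_j\leq C_j+Y_j\}.
\end{equation}
Note that $y_a$ plays no role, and that $\calQ(\bx)$ is invariant under permuting columns.

\subsection{Pitman--Stanley polytopes}
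For real numbers $P_1,\ldots,P_r$, define the polynomial
$$\Pi(P_1,\ldots,P_r)=\int_0^{P_1}dZ_1\int_{Z_1}^{P_2}dZ_2\cdots\int_{Z_{r-1}}^{P_r}dZ_r,$$
which is $1$ if $r=0$. When $0\leq P_1\leq\cdots\leq P_r$, this is the Euclidean volume of the Pitman--Stanley polytope $\{0\leq Z_1\leq\cdots\leq Z_r\mid Z_j\leq P_j\}$. For integers $P_j$, let $N(P_1,\ldots,P_r)$ be its number of lattice points. The following determinants are classical (see~\cite{PS}):
\begin{equation}\label{eqn.steck}
\Pi(P_1,\ldots,P_r)=\det\left(\frac{P_i^{\,j-i+1}}{(j-i+1)!}\right)_{i,j=1}^r,\quad
N(P_1,\ldots,P_r)=\det\left(\binom{P_i+1}{j-i+1}\right)_{i,j=1}^r.
\end{equation}
Here the entries with $j-i+1<0$ are zero. By~\eqref{eqn.fibres},
\begin{equation}\label{eqn.integral}
\vol\calF(\bx,\by)=d!\int_{\calQ(\bx)}\Pi(C_1+Y_1,\ldots,C_{a-1}+Y_{a-1})\,df.
\end{equation}

Reading $f$ row by row and taking partial sums identifies $\calQ(\bx)$ with the $b$-dimensional Pitman--Stanley polytope with bounds $X_1^{[a]},\ldots,X_{k-1}^{[a]},X_k^{[a-1]}$. So~\eqref{eqn.steck} gives its normalized volume $\vol\calQ(\bx)$ and its number of lattice points. We will also need its moments.

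\begin{defn}
Let $\Lambda_\bx$ be the linear functional on $\bbR[u_1,\ldots,u_k]$ given by
$$\Lambda_\bx(\bu^\br)=\Pi\big(X_1^{[a+r_1]},\ldots,X_{k-1}^{[a+r_{k-1}]},X_k^{[a+r_k-1]}\big).$$
Let $h_e^{(L)}$ be the coefficient of $v^e$ in $\prod_{i=1}^k(1-u_iv)^{-L}$.
\end{defn}

\begin{lemma}\label{lem.moments}
\begin{enumerate}
\item[(a)] We have $\Lambda_\bx(\bu^\br)=\sum_\bs\prod_i x_i^{s_i}/s_i!$, summed over $\bs\in\bbN^k$ such that $|\bs|=b+|\br|$ and $S_i\geq ia+r_1+\cdots+r_i$ for all $i<k$.
\item[(b)] Let $J_0,\ldots,J_q\subseteq[a]$ be disjoint, with $|J_t|=L_t$ and $\sigma_t=\sum_{j\in J_t}c_j$. Then
$$\int_{\calQ(\bx)}\prod_t\frac{\sigma_t^{e_t}}{e_t!}\,df=\Lambda_\bx\Big(\prod_t h_{e_t}^{(L_t)}\Big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), subdivide the Pitman--Stanley polytope according to the number $s_i$ of coordinates lying in $(X_{i-1},X_i]$.

For (b), note that $f_{ij}^{e}/e!$ is the volume of the set of ways to write $f_{ij}$ as an ordered sum of $e+1$ nonnegative reals. Let $M\in\bbN^{k\times a}$ have row sums $\br$. Splitting each $f_{ij}$ into $M_{ij}+1$ summands and taking partial sums shows that $\prod f_{ij}^{M_{ij}}/M_{ij}!$ integrates to $\Lambda_\bx(\bu^\br)$. Now $\sigma_t^{e}/e!$ is the sum of these products over all $M$ of total $e$ supported on the columns in $J_t$, while the sum of $\bu^\br$ over the same matrices is $h_e^{(L_t)}$.
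\end{proof}

\subsection{Cyclic averages}
The cycle lemma of Dvoretzky and Motzkin~\cite{DM} says that if $M$ integers, each at least $-1$, have sum $-e<0$, then exactly $e$ of their $M$ rotations have all proper partial sums greater than $-e$. The next lemma is a formula of Pitman and Stanley~\cite{PS} when $p_2=\cdots=p_L$.

\begin{lemma}\label{lem.cycle}
Let $L\geq2$ and $p_1,\ldots,p_L\in\bbN$. The average of $N(P_1,\ldots,P_{L-1})$ over the $L-1$ rotations of $(p_2,\ldots,p_L)$ is
$$\frac{p_1+1}{L-1}\binom{P_L+L-1}{L-2}.$$
For arbitrary real $p_i$, the corresponding average of $\Pi(P_1,\ldots,P_{L-1})$ is $p_1P_L^{L-2}/(L-1)!$.
\end{lemma}
\begin{proof}
Let $r=L-1$ and $M=P_L+1$. Arrange slots $0,\ldots,M-1$ on a circle. Place $r$ distinct markers, of weights $p_2,\ldots,p_L$, into the slots, ordered within each slot, so that they appear in this cyclic order. Such a configuration amounts to a rotation $(q_1,\ldots,q_r)$ of the weights and positions $0\leq Z_1\leq\cdots\leq Z_r<M$. There are $r\binom{M+r-1}{r}$ configurations, and $\bbZ/M\bbZ$ acts on them by rotating the slots.

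Give each slot the value (total weight in the slot) $-\,1$. The values sum to $-(p_1+1)$. By the cycle lemma, a fraction $(p_1+1)/M$ of the configurations satisfy
\begin{equation}\label{eqn.good}
t\leq p_1+\sum_{j:\,Z_j<t}q_j\qquad\hbox{for all }0\leq t<M.
\end{equation}
Condition~\eqref{eqn.good} is equivalent to $Z_j\leq p_1+q_1+\cdots+q_{j-1}$ for all $j$. In one direction, take $t=Z_j$. In the other, use the first $j$ with $Z_j\geq t$; if there is none, the right side of~\eqref{eqn.good} is $M-1$. So the average is $\frac{p_1+1}{M}\binom{M+r-1}{r}$, which equals the stated expression. Taking top degree terms gives the claim for $\Pi$ at $p_i\in\bbN$, and hence as a polynomial identity.
\end{proof}

\begin{corollary}\label{cor.average}
Let $L\geq 2$ and $\sigma=c_1+\cdots+c_L$. Put $P_j=C_j+\alpha+(j-1)\beta$. The average of $\Pi(P_1,\ldots,P_{L-1})$ over all permutations of $c_1,\ldots,c_L$ is
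$$\frac{(\sigma+L\alpha)\,(\sigma+\alpha+(L-1)\beta)^{L-2}}{L!}.$$
If $c_j,\alpha,\beta\in\bbN$, the average of $N(P_1,\ldots,P_{L-1})$ is
$$\frac{\sigma+L\alpha+L}{L(L-1)}\binom{\sigma+\alpha+(L-1)\beta+L-1}{L-2}.$$
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem.cycle} with $p_1=c_1+\alpha$ and $p_j=c_j+\beta$ for $j\geq2$. The result is affine in $c_1$ for fixed $\sigma$, and the average of $c_1$ is $\sigma/L$.
\end{proof}

Finally, we recall Spitzer's identity~\cite{Sp,G}. Let $\varphi(z)=\sum_i\varphi_iz^i$ have coefficients in a commutative $\bbQ$-algebra and exponents bounded above, and let $[\,\cdot\,]_{\geq0}$ discard the negative powers of $z$. Then
\begin{equation}\label{eqn.spitzer}
\sum_{K\geq0}\zeta^K\sum_{(i_1,\ldots,i_K)}\varphi_{i_1}\cdots\varphi_{i_K}\,z^{i_1+\cdots+i_K}
=\exp\sum_{\nu\geq1}\frac{\zeta^\nu}{\nu}\,[\varphi(z)^\nu]_{\geq0},
\end{equation}
where the inner sum is over integer sequences whose partial sums are all nonnegative.

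\section{Product formulas for the $k$-caracol polytope}\label{sec.product}

\subsection{Volume and lattice points}
We write $|\mathcal P|_\bbZ$ for the number of lattice points of a polytope $\mathcal P$.

\begin{theorem}\label{thm.product}
Let $\bx\in\bbR^k_{\geq0}$ and $\by\in\bbR_{\geq0}^a$, with $y_2=\cdots=y_{a-1}=y$. Then
$$\vol\calF(\bx,\by)=\Cat(a,b)\cdot\vol\calQ(\bx)\cdot(X+ay_1)\big(X+y_1+(a-1)y\big)^{a-2}.$$
If $\bx$ and $\by$ are integer vectors, then
$$|\calF(\bx,\by)|_\bbZ=|\calQ(\bx)|_\bbZ\cdot\frac{X+ay_1+a}{a(a-1)}\binom{X+y_1+(a-1)(y+1)}{a-2}.$$
\end{theorem}
\begin{proof}
Since $\calQ(\bx)$ is invariant under permuting columns, we may replace the integrand in~\eqref{eqn.integral} by its average over permutations of $c_1,\ldots,c_a$. By Corollary~\ref{cor.average} with $L=a$, $\sigma=X$, $\alpha=y_1$ and $\beta=y$, this average does not depend on $f$. The first formula follows because $\calQ(\bx)$ has Euclidean volume $\vol\calQ(\bx)/b!$ and $d!/(a!\,b!)=\Cat(a,b)$. For the second, sum over the lattice points of $\calQ(\bx)$ and use $N$ in place of $\Pi$.
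\end{proof}

\begin{remark}
At $k=1$, the polytope $\calQ(\bx)$ is a simplex of normalized volume $x_1^{a-1}$, and we recover the volume formula of Jang and Kim. At $\bx=(1,0,\ldots,0)$ and $\by=\mathbf 0$, we recover Yip's unit flow volume $\Cat(a,b)$. For $a\leq3$, the hypothesis on $\by$ is vacuous.
\end{remark}

\subsection{A dissection of the $k$-multicaracol polytope}
The graph $\mcar{a+2}{k}$ of~\cite{Y} is obtained from $\car{n+1}{k}$ by contracting the path on $1,\ldots,k$ to one vertex. Its flow polytope with net flow $(X,\by)$ is given by~\eqref{eqn.fibres}, with $\calQ(\bx)$ replaced by the whole simplex $\calQ(X,0,\ldots,0)$.

\begin{prop}\label{prop.dissection}
Let $X>0$. The flow polytope of $\mcar{a+2}{k}$ with net flow $(X,\by)$ is a union of $k$ polytopes with disjoint interiors, which are integrally equivalent to
$$\calF\big((x_{i+1},\ldots,x_k,x_1,\ldots,x_i),\by\big),\qquad i=0,\ldots,k-1.$$
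\end{prop}
\begin{proof}
The $i$-th piece consists of the points at which $X_l-R_l$, for $0\leq l<k$, attains its minimum at $l=i$. The pieces cover the polytope, and any two of them meet inside a hyperplane. Now rotate the rows of $f$ so that row $i+1$ comes first. This preserves the column sums. Since $X_k-R_k=X_0-R_0=0$, it turns the minimality condition into the inequalities defining $\calQ(x_{i+1},\ldots,x_k,x_1,\ldots,x_i)$.
\end{proof}

When $\bx=(x,\ldots,x)$, the $k$ pieces are copies of one polytope, whatever $\by$ is. Applied to the simplex alone, the same dissection gives $\vol\calQ(\bx)=(kx)^b/k$. Thus Theorem~\ref{thm.product} specializes to~\eqref{eqn.yip}. The lattice points can be counted as well, by a sum of the type found by Bizley~\cite{Bi}.

\begin{corollary}\label{cor.ehrhart}
For $x,y\in\bbN$,
$$\big|\calF\big((x^{[k]}),(y^{[a]})\big)\big|_\bbZ=\frac1a\binom{kx+ay+a}{a-1}\sum_{\nu\vdash k}\frac1{z_\nu}\prod_i\binom{\nu_i(x+a)-1}{\nu_ia-1},$$
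where $z_\nu$ is the order of the centralizer of a permutation of cycle type $\nu$. Setting $x=y=t$ gives the Ehrhart polynomial at net flow $(1,\ldots,1,-n)$.
\end{corollary}
\begin{proof}
The first factor comes from Theorem~\ref{thm.product}. For $\varphi(z)=z^x(1-z^{-1})^{-a}$, the coefficient of $\zeta^kz^0$ on the left side of~\eqref{eqn.spitzer} is $|\calQ(\bx)|_\bbZ$. On the right side, $[z^0]\varphi^\nu=\binom{\nu(x+a)-1}{\nu a-1}$.
\end{proof}

\section{The $k$-caracol polytope at all net flows}\label{sec.all}

\subsection{A determinantal formula}

\begin{defn}
For $0\leq i<j\leq a$ and $L=j-i$, let
$$A_{0j}=\frac1j\,h_{j-1}^{(j)},\qquad
A_{ij}=\frac{Y_i}{L}\sum_{e=0}^{L-1}\frac{(-Y_i)^{L-1-e}}{(L-1-e)!}\,h_e^{(L)}\quad\hbox{if } i\geq1.$$
Let $D_\by$ be the determinant of the $a\times a$ matrix whose $(i,j)$ entry is $A_{i-1,j}$ for $i\leq j$, is $-1$ for $i=j+1$, and is $0$ otherwise. Equivalently,
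\begin{equation}\label{eqn.chains}
D_\by=\sum_{0=i_0<i_1<\cdots<i_{q+1}=a}A_{i_0i_1}A_{i_1i_2}\cdots A_{i_qi_{q+1}}.
\end{equation}
\end{defn}

\begin{theorem}\label{thm.all}
For all $\bx\in\bbR_{\geq0}^k$ and $\by\in\bbR_{\geq0}^a$,
$$\vol\calF(\bx,\by)=(a+b-1)!\cdot\Lambda_\bx(D_\by).$$
\end{theorem}
\begin{proof}
In the iterated integral defining $\Pi(C_1+Y_1,\ldots,C_{a-1}+Y_{a-1})$, split each integration as
$$\int_{Z_{j-1}}^{C_j+Y_j}=\int_{Z_{j-1}}^{C_j}+\int_{C_j}^{C_j+Y_j}.$$
Consider the term in which the second integral is chosen exactly at $i_1<\cdots<i_q$, and put $i_0=0$ and $i_{q+1}=a$. The limits of the second integral do not involve $Z_{j-1}$, so the term factors. After substituting $Z_{i_t}=C_{i_t}+w$, it becomes
$$\Pi(C_1,\ldots,C_{i_1-1})\prod_{t=1}^q\int_0^{Y_{i_t}}\Pi\big(C_{i_t+1}-C_{i_t}-w,\ \ldots,\ C_{i_{t+1}-1}-C_{i_t}-w\big)\,dw.$$
The factor with index $t$ involves only the column sums $c_j$ with $i_t<j\leq i_{t+1}$. Let $L_t$ be their number and $\sigma_t$ their sum. Before integrating over $\calQ(\bx)$, we may average over permutations of each of these sets of columns independently.

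By Corollary~\ref{cor.average}, the factor with $t=0$ averages to $\sigma_0^{L_0-1}/L_0!$. For $t\geq1$ we take $\alpha=-w$ and $\beta=0$. Dropping the subscript $t$, the factor averages to
$$\int_0^{Y_i}\frac{(\sigma-Lw)(\sigma-w)^{L-2}}{L!}\,dw=\frac{Y_i(\sigma-Y_i)^{L-1}}{L!}.$$
Both final expressions are also correct when $L=1$. Replacing $\sigma_t^e/e!$ by $h_e^{(L_t)}$ turns the $t$-th factor into $A_{i_ti_{t+1}}$. The result now follows from~\eqref{eqn.integral}, Lemma~\ref{lem.moments}(b) and~\eqref{eqn.chains}.
\end{proof}

\begin{example}
For $k=a=2$ we have $D_\by=u_1+u_2+y_1$. By Lemma~\ref{lem.moments}(a),
$$\Lambda_\bx(1)=\frac{x_1^3}{6}+\frac{x_1^2x_2}{2},\qquad
\Lambda_\bx(u_1+u_2)=\frac{x_1^4}{12}+\frac{x_1^3x_2}{3}+\frac{x_1^2x_2^2}{4}.$$
So the volume is $2x_1^2(x_1+3x_2)(x_1+x_2+2y_1)$, as Theorem~\ref{thm.product} predicts.
\end{example}

\begin{corollary}\label{cor.constant}
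If $\bx=(x,\ldots,x)$, then for every $\by\in\bbR_{\geq0}^a$,
$$\vol\calF(\bx,\by)=\frac{d!}{k}\sum_{e=0}^{a-1}\frac{(kx)^{b+e}}{(b+e)!}\,[u^e]\,D_\by(u,\ldots,u).$$
Here $D_\by(u,\ldots,u)$ is obtained from $D_\by$ by replacing each $h_e^{(L)}$ with $\multiset{kL}{e}u^e$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop.dissection}, the volume is $\frac1k\vol\calF((kx,0,\ldots,0),\by)$. By Lemma~\ref{lem.moments}(a), the functional $\Lambda_{(kx,0,\ldots,0)}$ sends every monomial of degree $e$ to $(kx)^{b+e}/(b+e)!$.
\end{proof}

\subsection{Net flows with few runs}

\begin{prop}\label{prop.easy}
For integer vectors $\bx$ and $\by$ written in binary, $\vol\calF(\bx,\by)$ can be computed in polynomial time in each of the following cases:
\begin{enumerate}
\item[(a)] $\bx$ is constant,
\item[(b)] $k$ is bounded by a fixed constant,
\item[(c)] $\by$ has at most $\kappa$ runs, for a fixed $\kappa$.
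\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Corollary~\ref{cor.constant}. In case (b), the polynomial $D_\by$ has degree less than $a$ in a bounded number of variables. It can be expanded by recursion on the last step of the chain in~\eqref{eqn.chains}, and $\Lambda_\bx$ can be applied term by term using~\eqref{eqn.steck}.

For (c), we repeat the proof of Theorem~\ref{thm.all} with different splitting points. Let $Y_j^{(i)}=Y_i+(j-i)y_{i+1}$, where $Y_0=0$. Working from $j=1$ upwards, split the $j$-th integral at $C_j+Y^{(i)}_j$, where $i$ is the last earlier index at which the second integral was chosen, and $i=0$ if there is none. The second integral vanishes if $y_{i+1}=\cdots=y_j$. So only chains with $q<\kappa$ survive, and there are at most $a^\kappa$ of them.

The term of a chain factors as before. With $i=i_t$, its $t$-th factor is
$$\Pi\big(C_j-C_i+Y_j^{(i)}-w\ :\ i<j<i_{t+1}\big),$$
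evaluated at $w=0$ if $t=0$, and integrated over $w$ from $Y_i^{(i_{t-1})}$ to $Y_i$ otherwise. By Corollary~\ref{cor.average}, it averages to an explicit polynomial in $\sigma_t$ of degree less than $a$.

It remains to evaluate $\Lambda_\bx\big(\prod_{t=0}^q h_{e_t}^{(L_t)}\big)$ for $q<\kappa$ and $e_t<a$. This is the sum of
$$\prod_{i=1}^k\frac{x_i^{s_i}}{s_i!}\prod_{t=0}^q\multiset{L_t}{M_{it}}$$
over $k\times(q+1)$ matrices $M$ with column sums $e_t$, and over the vectors $\bs$ of Lemma~\ref{lem.moments}(a), where $\br$ is the vector of row sums of $M$. We compute it one row at a time, remembering only $S_i$ and the $q+1$ partial column sums.
\end{proof}

\section{The complexity of the volume}\label{sec.hard}

Hardness is understood with respect to polynomial-time Turing reductions. Throughout this section, we assume an oracle that returns $\vol\calF(\bx,\by)$ for $\bx=(1,\ldots,1,0,\ldots,0)$ and $\by\in\bbN^a$ written in unary. We use it to count bin packings.

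The reduction works modulo a prime $p$. A suitable choice of $\by$ isolates one product of the polynomials $h_e^{(L)}$ in $D_\by$, with one factor for each item (Lemma~\ref{lem.yside}). A suitable residue of $a$ modulo $p$ makes $\Lambda_\bx$ impose the capacities of the bins (Lemma~\ref{lem.xside}). Interpolation then removes the terms in which an item is split, bins are merged, or an item is left unpacked.

\subsection{Bin packings}
Let $\lambda_1,\ldots,\lambda_q,\mu,g$ be positive integers with $\sum_t\lambda_t=g\mu$. A {\em packing} is a map $\phi:[q]\to[g]$ such that every {\em load} $\sum_{\phi(t)=i}\lambda_t$ equals $\mu$. The following reduction is of a standard kind (compare~\cite{GJ}), and we include it for completeness.

\begin{lemma}\label{lem.packing}
Counting packings is $\sharpP$-hard for unary input.
\end{lemma}
\begin{proof}
Counting the perfect matchings of a bipartite graph is $\sharpP$-hard~\cite{V}. Take such a graph with $r$ vertices on each side, $g$ edges and no isolated vertex. We describe $3g$ items by their six digits in base $3gr+1$.
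\begin{itemize}
\item A left vertex $i$ gives one item $(1,0,0,i,0,1)$ and $\deg i-1$ items $(1,0,0,i,0,0)$.
\item A right vertex $j$ gives one item $(0,1,0,0,j,0)$ and $\deg j-1$ items $(0,1,0,0,j,1)$.
\item An edge $ij$ gives one item $(0,0,1,r-i,r-j,0)$.
\end{itemize}
Let $\mu=(1,1,1,r,r,1)$. The items sum to $g\mu$, and no carries occur in any sum of items. So a bin of load $\mu$ consists of an edge and one item from each of its endpoints, and these two items are either both of the first kind or both of the second. The edges packed with items of the first kind form a perfect matching. Each perfect matching arises from exactly $g!\prod_v(\deg v-1)!$ packings.
\end{proof}

\subsection{The parameters of the reduction}
Fix an instance $\lambda_1,\ldots,\lambda_q,\mu,g$ and an integer $\tau$ with $2\leq\tau\leq q+2$. We add one large item $\lambda_0$, and set
$$\lambda_0=\tau\mu+1,\qquad\gamma=g+\tau,\qquad m=\lambda_0+\cdots+\lambda_q=\gamma\mu+1.$$
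Let $\calL=\{1+i\mu\mid 1\leq i\leq m+g+1\}$, and let $\rho$ be the least prime greater than $(q+3)\max\calL$. Given $\ell\in\calL$, call a prime $p$ {\em admissible} if
$$p>\rho m\qquad\hbox{and}\qquad\rho p\equiv\mu\pmod\ell.$$

Any polynomial number of admissible primes can be found below a polynomial bound. Indeed, Linnik's theorem~\cite{L} gives absolute constants $C,C'$ such that each reduced residue class modulo $Q$ contains a prime at most $CQ^{C'}$. The class of $\mu\rho^{-1}$ modulo $\ell$ is reduced. For a prime $\ell'>\ell$, it splits into $\ell'-1$ reduced classes modulo $\ell\ell'$. These supply $\ell'-1$ distinct primes, of which at most $\rho m$ are too small.

For $\ell\in\calL$ and an admissible prime $p$ of polynomial size, we use the $k$-caracol graph with
$$k=\gamma\ell,\qquad a=\frac{\rho p-\mu}{\ell}.$$
Note that $p$ exceeds each of $\ell m$, $(q+1)m$, $\gamma\rho$ and $k$. Finally, put
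$$\Delta=b+m=\gamma\rho p,\qquad L_t=p+\lambda_t+1,\qquad\Gamma=\prod_{t=0}^qh_{\lambda_t}^{(L_t)}.$$
By Lemma~\ref{lem.moments}(a), $\Delta!\,\Lambda_\bx(\bu^\br)$ is an integer whenever $\bx\in\bbN^k$ and $|\br|=m$.

\subsection{Isolating one product}

\begin{lemma}\label{lem.yside}
For $\bx=(1,\ldots,1,0,\ldots,0)$, the residue of $\Delta!\,\Lambda_\bx(\Gamma)$ modulo $p$ can be computed in polynomial time using the oracle.
\end{lemma}
\begin{proof}
The polynomial $V(\by)=d!\,\Lambda_\bx(D_\by)$ has nonnegative integer coefficients. For any $\by\in\bbZ^a$, the value $V(\by)$ modulo a small prime is therefore found by one unary query, at the vector of residues of $\by$. Also $|V(\by)|\leq d!\,(k+\sum_j|y_j|)^d$. By the Chinese remainder theorem, we can evaluate $V$ at any integer vector written in binary.

Let $\pi_0=1$ and $\pi_{t+1}=\pi_t+L_t$ for $0\leq t\leq q$. Then
$$\pi_{q+1}=1+(q+1)(p+1)+m<(q+3)p-\mu<a.$$
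Define $\by$ in terms of three variables $\theta,\eta,\omega$ by
$$Y_{\pi_t}=\theta\eta^{t+1}\quad(0\leq t\leq q),\qquad Y_{\pi_{q+1}}=\omega,\qquad Y_j=0\quad\hbox{otherwise}.$$
By interpolation we can compute all the coefficients of $\Lambda_\bx(D_\by)$ as a polynomial in $\theta,\eta,\omega$. We examine the coefficient of
\begin{equation}\label{eqn.monomial}
\omega^{a-\pi_{q+1}}\prod_{t=0}^q(\theta\eta^{t+1})^{p+1}.
\end{equation}

Since $Y_i$ divides $A_{ij}$ for $i\geq1$, only those chains in~\eqref{eqn.chains} whose interior points are among the $\pi_t$ contribute. The power of $\omega$ forces the last step to go from $\pi_{q+1}$ to $a$, and that step contributes $\pm1/(a-\pi_{q+1})!$. If a chain skips some $\pi_s$ with $s\leq q$, then its degree in $\eta$ is at most
$$\sum_t(t+1)L_t-L_s\leq\sum_t(t+1)(p+1)+(q+1)m-L_s,$$
which is less than the degree of~\eqref{eqn.monomial} in $\eta$. So only the chain through all the $\pi_t$ remains. As $A_{01}=1$, the coefficient of~\eqref{eqn.monomial} in $D_\by$ is
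$$\frac{(-1)^{a-\pi_{q+1}-1+(q+1)p}}{(a-\pi_{q+1})!}\sum_{\mathbf e}\prod_{t=0}^q\frac{h_{e_t}^{(L_t)}}{L_t\,(p+\lambda_t-e_t)!},$$
summed over $\mathbf e\in\bbN^{q+1}$ with $\sum e_t=m$ and $\sum(t+1)e_t=\sum(t+1)\lambda_t$. After multiplying by known constants, we obtain the rational number
$$\sum_{\mathbf e}\Big(\prod_{t=0}^q\frac{p!}{(p+\lambda_t-e_t)!}\Big)\cdot\Delta!\,\Lambda_\bx\Big(\prod_{t=0}^qh_{e_t}^{(L_t)}\Big).$$
Each ratio $p!/(p+\lambda_t-e_t)!$ is $p$-integral because $\lambda_t<p$, and it is divisible by $p$ if $e_t>\lambda_t$. Since $\sum e_t=\sum\lambda_t$, only the term $\mathbf e=\lambda$ survives modulo $p$.
\end{proof}

\subsection{Imposing the capacities}
Let $\Theta=\prod_{t=0}^q(1-v_t)^{-(\lambda_t+1)}$ and $\bv^\lambda=v_0^{\lambda_0}\cdots v_q^{\lambda_q}$. For a power series $F$ in $\bv$, let $F_{\leq e}$ be its part of total degree at most $e$. Define rational numbers, which do not depend on $p$, by
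\begin{align*}
T_i&=[w^i\bv^\lambda]\ \Theta^{(\gamma-i)\ell}\exp\sum_{j\geq1}\frac{(j\ell)^{j\rho-1}}{(j\rho)!}\,(\Theta^{j\ell})_{\leq j\mu}\,w^j,\\
E_{H,i}&=[\zeta^{(H-i)\ell}\xi^{(\gamma-i)\rho}]\ \exp\sum_{\nu\geq1}\ \sum_{\sigma:\ \ell\sigma>\nu\rho}\frac{\nu^{\sigma-1}}{\sigma!}\,\zeta^\nu\xi^\sigma.
\end{align*}

\begin{lemma}\label{lem.xside}
Let $1\leq H\leq g+1$ and $\bx=(1^{[H\ell]},0^{[k-H\ell]})$, and put
$$U_H=(\gamma\rho)!\sum_{i=0}^{H-1}E_{H,i}\,T_i.$$
Then $k!\,U_H$ is a nonnegative integer whose bit length is bounded by a polynomial in the size of the instance, and $\Delta!\,\Lambda_\bx(\Gamma)\equiv U_H\pmod p$. Moreover, $E_{H,H-1}>0$.
\end{lemma}
\begin{proof}
Let $K=H\ell$, so that $K<k$. Let $\Psi=\prod_t(1-v_t)^{-L_t}$, and let $\Psi_r$ be its homogeneous part of degree $r$. The coefficient of $\bu^\br$ in $\Gamma$ is $[\bv^\lambda]\prod_{i=1}^k\Psi_{r_i}$.

In Lemma~\ref{lem.moments}(a), only vectors with $s_i=0$ for all $i>K$ contribute. The inequalities with $K<i<k$ then hold automatically, since $\Delta\geq(k-1)a+m$. The remaining ones say that the walk with steps $s_i-a-r_i$, for $i\leq K$, stays nonnegative. We apply~\eqref{eqn.spitzer} to
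$$\varphi(z)=e^{\xi z}z^{-a}\sum_r\Psi_rz^{-r},$$
truncated above degree $\Delta$ in $\xi$ and degree $m$ in $\bv$. Setting $z=1$ and taking the coefficient of $\zeta^K\xi^\Delta$ gives
\begin{equation}\label{eqn.pieces}
\Delta!\,\Lambda_\bx(\Gamma)=[\bv^\lambda]\ \Psi^{k-K}\sum_{l=1}^K\frac1{l!}\sum_{\nu,\,\bs}\binom{\Delta}{s_1,\ldots,s_l}\prod_{i=1}^l\nu_i^{s_i-1}\,(\Psi^{\nu_i})_{\leq s_i-\nu_ia},
\end{equation}
where $\nu_1+\cdots+\nu_l=K$ with $\nu_i\geq1$, and $s_1+\cdots+s_l=\Delta$.

We now reduce modulo $p$. The numbers $l!$ and $\nu_i$ are units. In degrees at most $m<p$ we have $\Psi\equiv\Theta$. Since $\Delta=\gamma\rho p$, Lucas' theorem shows that the multinomial coefficient vanishes unless $s_i=p\sigma_i$ for all $i$, in which case it reduces to $\binom{\gamma\rho}{\sigma_1,\ldots,\sigma_l}$. Then $\nu_i^{s_i-1}\equiv\nu_i^{\sigma_i-1}$, and
$$s_i-\nu_ia=\frac{p(\ell\sigma_i-\nu_i\rho)+\nu_i\mu}{\ell},\qquad\hbox{where }0<\nu_i\mu<\ell m<p.$$
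There are three cases.
\begin{enumerate}
\item[(a)] If $\ell\sigma_i<\nu_i\rho$, then $s_i-\nu_ia<0$ and the term vanishes.
\item[(b)] If $\ell\sigma_i>\nu_i\rho$, then $s_i-\nu_ia>m$ and the truncation has no effect.
\item[(c)] If $\ell\sigma_i=\nu_i\rho$, then $\nu_i=j\ell$ and $\sigma_i=j\rho$ for some $j\geq1$, because $\ell$ and $\rho$ are coprime. In this case $s_i-\nu_ia=j\mu$.
\end{enumerate}
So~\eqref{eqn.pieces} is congruent to
\begin{equation}\label{eqn.reduced}
[\bv^\lambda]\ \Theta^{k-K}\sum_{l=1}^K\frac1{l!}\sum_{\nu,\,\sigma}\binom{\gamma\rho}{\sigma_1,\ldots,\sigma_l}\prod_{i=1}^l\nu_i^{\sigma_i-1}F_i,
\end{equation}
where every index falls under (b) or (c), with $F_i=\Theta^{\nu_i}$ in case (b) and $F_i=(\Theta^{j\ell})_{\leq j\mu}$ in case (c).

The expression~\eqref{eqn.reduced} is a coefficient in the product of two exponentials, one for each case. Suppose that the values $j$ of the indices of type (c) sum to $i$. Then the indices of type (b) have $\nu$-sum $(H-i)\ell$ and $\sigma$-sum $(\gamma-i)\rho$. Together with $\Theta^{k-K}$, they supply the factor $\Theta^{(\gamma-i)\ell}$. Hence~\eqref{eqn.reduced} equals $(\gamma\rho)!\sum_{i=0}^HE_{H,i}T_i$. As $\gamma>H$, we have $E_{H,H}=0$, so this sum is $U_H$. For the same reason, the pair $(\nu,\sigma)=(\ell,(\gamma-H+1)\rho)$ satisfies $\ell\sigma>\nu\rho$, which shows that $E_{H,H-1}>0$.

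Finally, every $\sigma_i$ in~\eqref{eqn.reduced} is positive, so $k!\,U_H$ is a nonnegative integer. Also $U_H\leq2^kk^{\gamma\rho}\,[\bv^\lambda]\Theta^k$, which gives the bound on its bit length.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm.hard}
Computing $\vol\calF(\bx,\by)$ for $\bx=(1,\ldots,1,0,\ldots,0)$ and $\by\in\bbN^a$ written in unary is $\sharpP$-hard.
\end{theorem}
\begin{proof}
Fix $\tau$ and $\ell\in\calL$. By Lemmas~\ref{lem.yside} and~\ref{lem.xside}, we can find $k!\,U_H$ modulo each of polynomially many admissible primes. So we can find $U_1,\ldots,U_{g+1}$ exactly. Each $E_{H,i}$ is a coefficient, of polynomially bounded degree, in an explicit series in two variables, and can be computed directly. The equations defining the $U_H$ are triangular with nonzero diagonal, so we can solve them for $T_g$.

Expanding the definition of $T_g$, and writing $j_0=\tau$, we have
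\begin{equation}\label{eqn.Tg}
\ell^{g-g\rho}\,T_g=\sum_{l=1}^g\frac{\ell^{g-l}}{l!}\sum_{\substack{j_1+\cdots+j_l=g\\ j_i\geq1}}\ \prod_{i=1}^l\frac{j_i^{\,j_i\rho-1}}{(j_i\rho)!}\ \sum_M\ \prod_{i=0}^l\prod_{t=0}^q\multiset{j_i\ell(\lambda_t+1)}{M_{it}}.
\end{equation}
Here $M$ ranges over the nonnegative integer matrices with rows $0,\ldots,l$ and column sums $\lambda_0,\ldots,\lambda_q$ in which row $i$ has sum at most $j_i\mu$ for each $i\geq1$. The right side is a polynomial in $\ell$ of degree less than $m+g$, and $\rho$ is the same for all $\ell\in\calL$. We therefore obtain its coefficients by interpolation over $\calL$.

For $e\geq1$ we have $\multiset{z}{e}=z/e+O(z^2)$. Each of the $q+1$ columns of $M$ has a nonzero entry. So a term of~\eqref{eqn.Tg} contributes to the coefficient of $\ell^{q+1}$ only if $l=g$ and each column has exactly one nonzero entry. In that case $j_1=\cdots=j_g=1$, and the item $\lambda_0>\mu$ must lie in row $0$. The coefficient is thus
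$$\frac{\tau}{g!\,(\rho!)^g}\prod_{t=0}^q\frac{\lambda_t+1}{\lambda_t}\cdot B(\tau),\qquad\hbox{where}\quad B(\tau)=\sum_\phi\tau^{|\phi^{-1}(0)|},$$
and the sum is over maps $\phi:[q]\to\{0,1,\ldots,g\}$ for which each of the bins $1,\ldots,g$ has load at most $\mu$.

The polynomial $B$ has degree at most $q$, and we have computed its values at $\tau=2,\ldots,q+2$. Since $\lambda_1+\cdots+\lambda_q=g\mu$, its constant term is the number of packings. The theorem follows from Lemma~\ref{lem.packing}.
\end{proof}

\begin{theorem}\label{thm.dichotomy}
Fix $\kappa_1,\kappa_2\in\{1,2,\ldots\}\cup\{\infty\}$. Consider the problem of computing $\vol\calF(\bx,\by)$ for nonnegative integer vectors $\bx$ with at most $\kappa_1$ runs and $\by$ with at most $\kappa_2$ runs. If $\kappa_1=1$ or $\kappa_2<\infty$, it can be solved in polynomial time. Otherwise it is $\sharpP$-complete, even for unary input.
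\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop.easy}, and the hardness is Theorem~\ref{thm.hard}. The problem lies in $\sharpP$ because the volume counts unified diagrams~\cite{BGHHKMY}, which have polynomial size and can be recognized in polynomial time.
\end{proof}

\begin{corollary}
Counting the lattice points of $\calF(\bx,\by)$ is $\sharpP$-hard for unary input, even when $\bx=(t,\ldots,t,0,\ldots,0)$.
\end{corollary}
\begin{proof}
The counts for the dilates by $t=1,\ldots,d+1$ determine the Ehrhart polynomial, and hence the volume in Theorem~\ref{thm.hard}.
\end{proof}

\begin{remark}
For lattice points we have not obtained a full dichotomy. When $\bx$ is constant, the pieces in Proposition~\ref{prop.dissection} share boundary points, so the argument for Corollary~\ref{cor.constant} does not carry over. We do not know whether $|\calF(\bx,\by)|_\bbZ$ can be computed in polynomial time for constant $\bx$ and arbitrary $\by$.
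\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} W. Baldoni and M. Vergne, Kostant partitions functions and flow polytopes, {\em Transform. Groups} 13 (2008), 447--469.

\bibitem{vB} M. von Bell, A subdivision algebra for a product of two simplices via flow polytopes, arXiv:2205.09168.

\bibitem{BGHHKMY} C. Benedetti, R. S. Gonz\'alez D'Le\'on, C. R. H. Hanusa, P. E. Harris, A. Khare, A. H. Morales and M. Yip, A combinatorial model for computing volumes of flow polytopes, {\em Trans. Amer. Math. Soc.} 372 (2019), 3369--3404.

\bibitem{Bi} M. T. L. Bizley, Derivation of a new formula for the number of minimal lattice paths from $(0,0)$ to $(km,kn)$, {\em J. Inst. Actuar.} 80 (1954), 55--62.

\bibitem{BW} G. Brightwell and P. Winkler, Counting linear extensions, {\em Order} 8 (1991), 225--242.

\bibitem{CPS} C. Ceballos, A. Padrol and C. Sarmiento, Dyck path triangulations and extendability, {\em J. Combin. Theory Ser. A} 131 (2015), 187--208.

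\bibitem{Dich} {\em A complexity dichotomy for counting matrices with prescribed margins}, preprint, arXiv:2612.34544.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements, {\em Duke Math. J.} 14 (1947), 305--313.

\bibitem{DF} M. E. Dyer and A. M. Frieze, On the complexity of computing the volume of a polyhedron, {\em SIAM J. Comput.} 17 (1988), 967--974.

\bibitem{GJ} M. R. Garey and D. S. Johnson, {\em Computers and Intractability}, Freeman, 1979.

\bibitem{G} I. M. Gessel, A factorization for formal Laurent series and lattice path enumeration, {\em J. Combin. Theory Ser. A} 28 (1980), 321--337.

\bibitem{JK} J. Jang and J. S. Kim, Volumes of flow polytopes related to caracol graphs, {\em Electron. J. Combin.} 27(4) (2020), P4.21.

\bibitem{L} Yu. V. Linnik, On the least prime in an arithmetic progression I, {\em Mat. Sbornik} 15(57) (1944), 139--178.

\bibitem{MM} K. M\'esz\'aros and A. H. Morales, Volumes and Ehrhart polynomials of flow polytopes, {\em Math. Z.} 293 (2019), 1369--1401.

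\bibitem{PS} J. Pitman and R. P. Stanley, A polytope related to empirical distributions, plane trees, parking functions, and the associahedron, {\em Discrete Comput. Geom.} 27 (2002), 603--634.

\bibitem{Sp} F. Spitzer, A combinatorial lemma and its application to probability theory, {\em Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{T} L. Tak\'acs, {\em Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.

\bibitem{V} L. G. Valiant, The complexity of computing the permanent, {\em Theoret. Comput. Sci.} 8 (1979), 189--201.

\bibitem{Y} M. Yip, A Fuss-Catalan variation of the caracol flow polytope, arXiv:1910.10060.

\end{thebibliography}
\end{document}
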